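\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wn}[1]{|\!|\!|#1|\!|\!|}

\title{Capacity of ARMA Gaussian Channels with Noisy Feedback: A Cube-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the colored Gaussian channel $Y=X+Z$ under an average power constraint when the transmitter causally observes $Y+\sigma V$, where $V$ is white Gaussian noise. The noise $Z$ is either a nonwhite discrete-time ARMA process of any order with a positive spectrum, or a continuous-time ARMA(1,1) process for which feedback increases the capacity. Let $C_\sigma$, $C_{fb}$ and $C_{nfb}$ be the capacities with noisy, noiseless and no feedback.

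For each such channel and each power, we prove that
$$
C_{fb}-C_\sigma=(\sigma^2)^{1/3+o(1)}\qquad\text{as }\sigma\to0.
$$
The converse covers arbitrary nonlinear codes and matches the achievability bound up to a power of $\log(1/\sigma)$. Codes that are affine in the feedback lose at least a constant times $1/\log(1/\sigma)$, so the optimality of linear feedback does not survive small feedback noise. In discrete time we also show that $C_\sigma-C_{nfb}\sim\gamma/\sigma^2$ as $\sigma\to\infty$, with an explicit $\gamma>0$. At both extremes, these results disprove the formula for $C_\sigma$ conjectured by Li and Elia.
\end{abstract}

\section{Introduction}
Our starting point is the additive colored Gaussian noise channel
\begin{equation}\label{channel}
Y(t)=X(t)+Z(t),\qquad t>0,
\end{equation}
in discrete or continuous time, where $Z$ is a centered stationary Gaussian process with spectral density $S$. The output is returned over a noisy link, so that the transmitter observes
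\begin{equation}\label{link}
Y(t)+\sigma V(t),
\end{equation}
where $V$ is white Gaussian noise with unit spectral density, independent of $Z$. In continuous time, (\ref{channel}) and (\ref{link}) stand for their integrated forms, in which white noises become Brownian motions.

A \emph{code} of length $n\in\mathbb N$, rate $R$ and power $P>0$ has three parts:
\begin{itemize}
\item[($a$)] A message $M$, uniform on $\lceil e^{nR}\rceil$ values and independent of $(Z,V)$.
\item[($b$)] An encoder, which makes $X(t)$ a measurable function of $M$ and of the observations (\ref{link}) strictly before $t$, with expected energy at most $nP$ on $(0,n]$. In continuous time the feedback equation is required to have a unique strong solution.
\item[($c$)] A decoder, which estimates $M$ from the output $Y$ on $(0,n]$.
\end{itemize}
The \emph{noisy feedback capacity} $C_\sigma=C_\sigma(P)$ is the supremum of the rates at which the error probability can be made to vanish as $n\to\infty$. We write $C_{fb}$ for $C_0$, and $C_{nfb}$ for the capacity without feedback.

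The case $\sigma=0$ is by now well understood. In discrete time, Cover and Pombra \cite{CP} showed that linear use of the feedback is optimal, and Kim \cite{Kim} obtained a variational formula for $C_{fb}$; see also \cite{SXH}. For rational spectra, $C_{fb}$ is the value of a finite convex program \cite{SKH}. It is achieved by a Schalkwijk--Kailath (SK) scheme, as asserted in \cite{Kim} and proved by Fay and Sabag \cite{FS}. In continuous time, Su, Han and Shamai \cite{SHS} found $C_{fb}$ for ARMA(1,1) noise and determined when it exceeds $C_{nfb}$.

It is natural to ask how much of the gain $C_{fb}-C_{nfb}$ remains when the feedback is imperfect. The results closest to this question are the following.
\begin{itemize}
\item[1.] The SK scheme is fragile. Kim, Lapidoth and Weissman \cite{KLW} showed that for white noise and any $\sigma>0$, encoders that are linear in both the message point and the feedback achieve no positive rate. Concatenation with an outer code restores positive rates \cite{CL}, and linear schemes for colored noise were studied in \cite{LE1}.
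\item[2.] In discrete time, Li and Elia \cite{LE2} gave the upper bound
\begin{equation}\label{LE}
\overline C_\sigma=\sup\Big\{\frac12\int\log\frac{S_U+|1+B|^2S}{S}\ :\ \int\big(S_U+|B|^2(S+\sigma^2)\big)\le P\Big\},
\end{equation}
where $S_U$ is a spectral density, $B$ is a strictly causal filter and $\int$ is the average over frequency. They conjectured that $C_\sigma=\overline C_\sigma$. This would make the loss $C_{fb}-C_\sigma$ at most of order $\sigma^2$.
\item[3.] For white noise, Martins and Weissman \cite{MW} adapted the SK scheme to quantized feedback, and Ben-Yishai and Shayevitz \cite{BS} adapted it to a noisy link by modulo arithmetic. In both works the output is processed before it is fed back, which (\ref{link}) does not allow.
\end{itemize}
As far as we know, the order of $C_{fb}-C_\sigma$ has not been determined for any Gaussian channel on which feedback helps.

We treat two families of channels together:
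\begin{itemize}
\item[(D)] Time is discrete, and $S$ is rational, nonconstant and strictly positive.
\item[(C)] Time is continuous, and $Z'+\kappa Z=W'+(\kappa+\lambda)W$, where $W$ is unit white Gaussian noise and $-2\kappa<\lambda<0$.
\end{itemize}
For the other values of $\lambda$ one has $C_{fb}=C_{nfb}$ by \cite{SHS}, so nothing can be lost.

Our main result (Theorem \ref{main}) is that, for all these channels and all small $\sigma$,
$$
\frac{\sigma^{2/3}}{\log^m(1/\sigma)}\le C_{fb}-C_\sigma\le K\sigma^{2/3},
$$
where $m$ and $K$ do not depend on $\sigma$. We also show (Theorem \ref{affine}) that codes that are affine in the feedback lose at least $c/\log(1/\sigma)$, however they depend on the message. Thus, to come within $\varepsilon$ of $C_{fb}$, a feedback signal-to-noise ratio of $\varepsilon^{-3+o(1)}$ is necessary and sufficient, whereas affine codes need $e^{c/\varepsilon}$. For (D) we further find the exact first-order gain from very noisy feedback (Theorem \ref{weak}). The Li--Elia conjecture fails in both regimes (Corollary \ref{conj}).

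The exponent has a simple explanation. Rounding the feedback to precision $\tau$ costs $\tau^2$ in rate. The receiver can reproduce the rounded value unless the output is within about $\sigma$ of a cell boundary, and this costs $\sigma/\tau$. The two costs balance at $\tau=\sigma^{1/3}$. The main work is in the converse, which shows that no code can avoid sharp cell boundaries.

Section \ref{notation} fixes notation. Section \ref{filter} describes the optimal filter for noiseless feedback, and Section \ref{info} shows that every good code must imitate it. Section \ref{capacity} proves the main theorem. Section \ref{effect} treats affine codes, very noisy feedback and the Li--Elia conjecture.

\section{Notation and Terminologies}\label{notation}
Logarithms are natural. The letters $K$ and $c$ denote positive constants that depend only on $S$ and $P$ and may change from line to line. In discrete time, intervals consist of integers and time integrals are sums. We write $x_J$ for the restriction of a signal $x$ to $J$, $\|x\|_J$ for its $L^2$ norm there, and $\|x\|_u=\|x\|_{(0,u]}$. Inner products are written in the same way, and are It\^o integrals when one factor is white noise. The indicator of $(0,1]$ is denoted by $\phi$. For a function $f$ of frequency, $\int f$ means $\int f\,d\omega/2\pi$, over $[-\pi,\pi]$ in (D) and over $\mathbb R$ in (C).

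A \emph{filter} is a real rational function $A$, either of the delay $z$ and finite at $0$, or of the Laplace variable $s$ and finite at $\infty$. It acts causally. Its \emph{instantaneous gain} $A_0$ is $A(0)$ or $A(\infty)$, respectively, and $A$ is \emph{strictly causal} if $A_0=0$. Let $\Omega$ be the open unit disc in (D) and the open right half-plane in (C). A filter is \emph{stable} if it has no pole in $\overline\Omega$, in which case its impulse response decays exponentially. A function of frequency is \emph{anticausal} if its impulse response vanishes for $t>0$.

We realize the noise as $Z=HW$, where $W$ is unit white Gaussian noise. In (D) we rescale $X$, $Z$ and $\sigma$ so that $\int\log S=0$, and take $H$ and $H^{-1}$ stable with $H_0=1$. In (C) we take
$$
H(s)=\frac{s+\beta}{s+\kappa},\qquad\beta=|\kappa+\lambda|\in[0,\kappa),
$$
which gives $Z$ the required law.

For probability measures $Q,Q'$ with densities $p,p'$, let $\varrho(Q,Q')=\int(\sqrt p-\sqrt{p'})^2$. Recall that $\sqrt\varrho$ is a metric, that $\varrho$ does not increase on passing to marginals, and that $\varrho$ is at most the relative entropy.

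A \emph{randomized code} may use randomness that is shared by the two terminals and independent of $(M,Z,V)$.

\begin{lem}\label{pad}
Let $x\ge0$. If randomized codes of rate $R$ have vanishing error probability and expected power at most $(1+x)P+o(1)$, then $C_\sigma(P)\ge R/(1+x)$.
\end{lem}
\begin{proof}
Let $x'>x$. By Markov's inequality, the power given the shared randomness is at most $(1+x')P$ with probability bounded away from zero. Hence some realizations have this power and vanishing error probability. Append a silence of length $\lceil nx'\rceil$, and let $x'\downarrow x$.
\end{proof}
In particular $C_\sigma$ is nonincreasing in $\sigma$, because an encoder can add noise to its own observations.

\section{The Optimal Noiseless Filter}\label{filter}
With noiseless feedback, the optimal stationary input is a function $FW$ of the noise alone. The next lemma records this, together with the optimality condition that we need. In case (D) its substance is due to Kim \cite{Kim} and Fay and Sabag \cite{FS}. In case (C), $F$ is the stationary form of the scheme in \cite{SHS}. A proof is given in Appendix \ref{app}.

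\begin{lem}\label{structure}
There are $\mu>0$ and stable filters $F,G,D,\Theta$ such that:
\begin{itemize}
\item[(1)] $F$ is strictly causal, $\int|F|^2=P$ and $H+F=\Theta G$, where $G^{-1}$ is a stable filter, $\Theta$ is nonconstant and $|\Theta|=1$ at all frequencies;
\item[(2)] $|D|^2=\mu-|G|^{-2}$ at all frequencies, and $D^{-1}$ is a filter with no pole in $\Omega$;
\item[(3)] $(\Theta-\Theta_0)/\overline G-\mu F$ is anticausal;
\item[(4)] $C_{fb}=-\log|\Theta_0|+\frac12(\Theta_0^2-1)+\frac12\int|\Theta-\Theta_0|^2$.
\end{itemize}
\end{lem}

The all-pass filter $\Theta$ has a zero in $\Omega$, so its causal inverse is unstable. This is the familiar instability of SK encoders \cite{Elia}. The transform of $\phi$ does not vanish at any zero of $\Theta$. Indeed, it is $z$ in (D), where $\Theta_0G_0=1$, and it is $(1-e^{-s})/s$ in (C). We shall use the instability in the following form.

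\begin{lem}\label{allpass}
Put $\psi=G^{-1}\phi$. Let $d$ be locally square integrable and vanish for $t\le0$. For all $u\ge0$, $\ell\ge1$ and $\delta\in\mathbb R$,
\begin{align}
\|d\|_u&\le\|\Theta d\|_{u+\ell}+Ke^{-c\ell}\|d\|_{u+\ell},\label{ap1}\\
c|\delta|&\le\|\Theta d-\delta\psi\|_\ell+Ke^{-c\ell}(\|d\|_\ell+|\delta|).\label{ap2}
\end{align}
\end{lem}
\begin{proof}
On square integrable signals on the whole time axis, $\Theta$ is unitary. Its adjoint $\Theta^*$ is anticausal, with an exponentially decaying impulse response. Splitting a signal $f$ at time $u+\ell$ therefore gives
$$
\|\Theta^*f\|_{(-\infty,u]}\le\|f\|_{(-\infty,u+\ell]}+Ke^{-c\ell}\|f\|_{(-\infty,\infty)}.
$$
By causality we may set $d=0$ after time $u+\ell$. Then $f=\Theta d$ gives (\ref{ap1}). For (\ref{ap2}), take $u=0$ and $f=\Theta d-\delta\psi$. The left side becomes $|\delta|\,\|\Theta^*\psi\|_{(-\infty,0]}$. The last norm is positive, since otherwise the transform of $\psi=\Theta(\Theta^*\psi)$ would vanish at the zeros of $\Theta$.
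\end{proof}

\section{Mutual Information Rate}\label{info}
For the converse results at small $\sigma$, we may start the noise from rest. To see this, let $\Xi$ be the contribution of $W_{(-\infty,0]}$ to $Z$ at positive times. Then $I(M;Y)\le I(M,\Xi;Y-\Xi)$, and the input is a causal function of $(M,\Xi)$ and $Y-\Xi+\sigma V$. In this section and in Sections \ref{converse} and \ref{secaffine}, we rename $(M,\Xi)$ as $M$ and $Y-\Xi$ as $Y$. Thus all signals vanish for $t\le0$, the variables $M,W,V$ are independent, and $Y=X+HW$.

Define the \emph{residual} of a code by $r=D(X-FW)$. Lemma \ref{structure}(1) gives
\begin{equation}\label{identity}
G^{-1}Y=\Theta W+(DG)^{-1}r .
\end{equation}
A code loses rate both through its residual and by revealing the feedback noise to the receiver.

\begin{lem}\label{rigid}
Every code of length $n$ and power $P$ satisfies
$$
I(M;Y)\le nC_{fb}-\tfrac12\E\|r\|_n^2-I(V;Y|M)+K\sqrt n .
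$$
\end{lem}
\begin{proof}
Let $\widetilde X=X-FW$ on $(0,n]$ and $\widetilde X=0$ elsewhere, so that $\E\|\widetilde X\|_n^2\le4nP$. Put $\Theta_1=\Theta-\Theta_0$. On $(0,n]$ we have
$$
G^{-1}Y=\Theta_0W+\zeta,\qquad\zeta=\Theta_1W+G^{-1}\widetilde X.
$$
Both $\widetilde X(t)$ and $\zeta(t)$ are determined by $M$, $V$ and the values of $W$ strictly before $t$. Now $I(M,V;Y)$ is at most the mean relative entropy of the law of $G^{-1}Y$ given $(M,V)$ with respect to white noise. By the chain rule in (D) and Girsanov's theorem in (C),
\begin{equation}\label{KL}
I(M,V;Y)\le n\big(-\log|\Theta_0|+\tfrac12(\Theta_0^2-1)\big)+\tfrac12\E\|\zeta\|_n^2 .
\end{equation}

We expand $\|\zeta\|_n^2$. First, $\E\|\Theta_1W\|_n^2\le n\int|\Theta_1|^2$. Second, Plancherel's theorem and Lemma \ref{structure}(2) give
$$
\|G^{-1}\widetilde X\|_n^2\le\mu\|\widetilde X\|_n^2-\|r\|_n^2 .
$$
Third, $\widetilde X(t)$ is independent of $W_{[t,\infty)}$, so Lemma \ref{structure}(3) gives
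$$
\E\langle\Theta_1W,G^{-1}\widetilde X\rangle_{(0,\infty)}=\mu\,\E\langle FW,\widetilde X\rangle_n .
$$
For $t>n$ we have $\E|(G^{-1}\widetilde X)(t)|^2\le Kne^{-c(t-n)}$. Hence times after $n$ contribute at most $K\sqrt n$ in absolute value to the left side. Finally,
$$
2\E\langle FW,\widetilde X\rangle_n+\E\|\widetilde X\|_n^2=\E\|X\|_n^2-\E\|FW\|_n^2\le K,
$$
because $F$ is stable and $\int|F|^2=P$. Altogether,
$$
\E\|\zeta\|_n^2\le n\int|\Theta_1|^2-\E\|r\|_n^2+K\sqrt n.
$$
Substitute this into (\ref{KL}), and use Lemma \ref{structure}(4) and $I(M,V;Y)=I(M;Y)+I(V;Y|M)$.
\end{proof}

\begin{co}\label{window}
Let $\varepsilon>0$ and $N\in\mathbb N$. Suppose that codes of some rate $R>C_{fb}-\varepsilon$ have vanishing error probability. Then for one of these codes and some window $J=(t_0,t_0+N]\subset(0,n]$,
\begin{equation}\label{win}
\tfrac12\E\|r\|_J^2+I(V_J;Y_J|\Pi)\le N\varepsilon,\qquad\text{where }\Pi=(M,V_{(0,t_0]},Y_{(0,t_0]}).
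\end{equation}
\end{co}
\begin{proof}
By Fano's inequality and Lemma \ref{rigid},
$$
\tfrac12\E\|r\|_n^2+I(V;Y|M)\le n(C_{fb}-R)+o(n).
$$
Consider the first $\lfloor n/N\rfloor$ consecutive windows. For each of them, $I(V_J;Y_J|\Pi)\le I(V;Y_J|M,Y_{(0,t_0]})$, and the latter terms sum to at most $I(V;Y|M)$. The claim follows by averaging.
\end{proof}

Note that $\Pi$ determines $X$ and $W$ up to time $t_0$, and that $\Pi$, $V_J$ and $W_J$ are independent.

\section{Noisy Feedback Capacity}\label{capacity}
We can now state the main result.

\begin{thm}\label{main}
For every channel of type (D) or (C) and every $P>0$, there are finite constants $m$ and $K$ such that, for all sufficiently small $\sigma>0$,
$$
\frac{\sigma^{2/3}}{\log^m(1/\sigma)}\le C_{fb}(P)-C_\sigma(P)\le K\sigma^{2/3}.
$$
\end{thm}

The left inequality is the converse part, and the right one is the achievability part.

\subsection{Proof of the Converse Part}\label{converse}
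We study a chain of small translates of the output law on a window. If the loss is too small, then neighbors in the chain are nearly indistinguishable, while the two ends are nearly singular. The likelihood must then decline gradually along the chain. We show that, because of the instability, this makes the integral of the maximum likelihood grow exponentially in time. That is impossible for a finite family of laws. The integral in question is Shtarkov's sum \cite{Sht}, and the use of many small steps resembles the subadditivity argument of Kindler and O'Donnell \cite{KO}.

By Lemma \ref{structure}, the impulse response of $(DG)^{-1}$ grows at most polynomially. Fix $g\ge0$ such that its operator norm on $L^2(0,N]$ is at most $N^g$ for all $N\ge2$. Set
$$
\ell=\lceil\log^2(1/\sigma)\rceil,\quad N=\ell^2,\quad k=\lceil\sigma^{-2/3}\rceil,\quad\delta=k\sigma,\quad\eta=N^{-g-1},\quad\varepsilon=\frac{\sigma^{2/3}\eta^2}{N^2}.
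$$
Here $o(1)$ refers to $\sigma\to0$, uniformly over codes. Note that $\delta\sim\sigma^{1/3}$, and that $e^{-c\ell}$ tends to zero faster than any power of $\sigma$.

We prove that $C_{fb}-C_\sigma\ge\varepsilon$ for small $\sigma$, which gives the converse with $m=8g+17$. Suppose the contrary, and take reliable codes of a rate above $C_{fb}-\varepsilon$. We make each encoder fall silent rather than exceed energy $n^2P$. This adds at most $1/n$ to the error probability, and it bounds the input energy for every feedback path. Apply Corollary \ref{window}, and shift time so that $J=(0,N]$.

\textbf{Step 1.} We construct the chain of translates.

Fix a value $\pi$ of $\Pi$ and a path $v$ of $V_J$. Each output path $y$ on $J$ determines the input, through $\pi$ and $y+\sigma v$. It therefore determines the paths $w(y)$ of $W=H^{-1}(Y-X)$ and $r(y)$ of the residual, and these satisfy (\ref{identity}). With $H^{-1}$ started from rest on $J$, we can write $w(y)=H^{-1}y-b(y)$. The drift $b$ is predictable, and its energy is bounded uniformly in $y$.

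Let $Q_*$ be the law under which $H^{-1}y$ is white noise, and let $Q^v$ be the law with density
\begin{equation}\label{density}
\exp\big(\langle b,H^{-1}y\rangle_N-\tfrac12\|b\|_N^2\big)
\end{equation}
with respect to $Q_*$. Then $Q^v$ is a version of the law of $Y_J$ given $(\Pi,V_J)=(\pi,v)$, and $w$ is white noise under it. This is elementary in (D) and is Girsanov's theorem in (C) \cite[Chapter 7]{LS}.

Let $\overline Q$ be the law of $Y_J$ given $\Pi$ alone. By (\ref{win}), $\E\varrho(Q^{V_J},\overline Q)\le N\varepsilon$. Put $\xi=\langle V,\phi\rangle_N$, a standard Gaussian variable. Shifting $V_J$ by $\phi$ multiplies its density by $e^{\xi-1/2}$, so
$$
\E\big[\varrho(Q^{V_J+\phi},\overline Q);\ \xi\le0\big]=\E\big[e^{\xi-1/2}\varrho(Q^{V_J},\overline Q);\ \xi\le1\big]\le2N\varepsilon .
$$
The event $\{\xi\le0\}$ has probability $1/2$. By the triangle inequality and (\ref{win}), we can therefore fix $(\pi,v)$ such that
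\begin{equation}\label{choice}
\varrho(Q^v,Q^{v+\phi})+\int\|r\|_N^2\,dQ^v\le KN\varepsilon .
\end{equation}

For $0\le i\le k$, let $Q_i$ be the law of $y-i\sigma\phi$ when $y$ has law $Q^v$. Put
$$
w_i(y)=w(y+i\sigma\phi),\qquad r_i(y)=r(y+i\sigma\phi).
$$
Under $Q_i$, the path $w_i$ is white noise, and $r_i$ has the law that $r$ has under $Q^v$. Each $Q_i$ again has a density of the form (\ref{density}).

In the drifts of both $Q_1$ and $Q^{v+\phi}$, the encoder is evaluated at the same path $y+\sigma v+\sigma\phi$. These drifts therefore differ only by the deterministic signal $\sigma H^{-1}\phi$. As $H^{-1}\phi$ is bounded, the relative entropy between the two laws is at most $K\sigma^2N\le KN\varepsilon$. Hence $\varrho(Q_0,Q_1)\le KN\varepsilon$, and by translation $\varrho(Q_i,Q_{i+1})=\varrho(Q_0,Q_1)$. Since $N\varepsilon=\sigma^{2/3}\eta^2/N$, this and Markov's inequality applied to (\ref{choice}) yield
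\begin{gather}
\sum_{i<k}\varrho(Q_i,Q_{i+1})=o(1),\label{small1}\\
\sum_{i\le k}Q_i(\|r_i\|_N>\eta)=o(1),\qquad\max_{i\le k}Q_i(\|r_i\|_N>\delta\eta)=o(1).\label{small2}
\end{gather}

Let $p_i^u$ be the density of $Q_i$ restricted to paths on $(0,u]$. All integrals of densities below are taken with respect to $Q_*$. For a pair $i,j$, let $d=w_i-w_j$, which is the difference of the two drifts. The two histories agree before the window. Subtracting the two instances of (\ref{identity}) thus gives
\begin{equation}\label{diff}
\|\Theta d-(i-j)\sigma\psi\|_u\le N^g(\|r_i\|_u+\|r_j\|_u),\qquad u\le N .
\end{equation}
Also $p_j^u/p_i^u=\exp(\langle d,w_i\rangle_u-\frac12\|d\|_u^2)$. For every real $\theta$, the exponential martingale with drift $\theta d$ gives
$$
\int(p_i^u)^{1-\theta}(p_j^u)^\theta\exp\big(\tfrac12\theta(1-\theta)\|d\|_u^2\big)\le1 .
$$
Taking $\theta=1/2$, and then $\theta=\ell$ with $i$ and $j$ interchanged, we obtain
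\begin{gather}
\int\min(p_i^u,p_j^u)\,\mathbf 1\{\|d\|_u^2>\ell\}\le e^{-\ell/8},\label{far}\\
Q_j\big(p_i^u\ge2p_j^u,\ \|d\|_u\le1/\ell\big)\le2^{1-\ell}.\label{near}
\end{gather}

\textbf{Step 2.} We show that the ends of the chain separate:
\begin{equation}\label{ends}
\int\min(p_0^u,p_k^u)=o(1)\qquad\text{uniformly for }\ell\le u\le N .
\end{equation}
The integral is nonincreasing in $u$, so we may take $u=\ell$. Let $d=w_k-w_0$. If $\|r_0\|_\ell\le\delta\eta$, $\|r_k\|_\ell\le\delta\eta$ and $\|d\|_\ell^2\le\ell$, then (\ref{ap2}) and (\ref{diff}) give
$$
c\delta\le2\delta/N+Ke^{-c\ell}(\sqrt\ell+\delta),
$$
which is false for small $\sigma$. So one of these three conditions fails, and (\ref{ends}) follows from (\ref{small2}) and (\ref{far}).

\textbf{Step 3.} We show that two laws whose likelihoods differ by a factor of two at time $u\le N-\ell$ have separated by time $u+\ell$.

Let $\mathcal B_i=\{\|r_i\|_{u+\ell}>\eta\}$. Outside $\mathcal B_i\cup\mathcal B_j$, (\ref{diff}) gives $\|\Theta d\|_{u+\ell}\le K\delta+2/N$. If moreover $\|d\|_{u+\ell}^2\le\ell$, then (\ref{ap1}) gives
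$$
\|d\|_u\le K\delta+2/\ell^2+Ke^{-c\ell}\sqrt\ell\le1/\ell .
$$
Using (\ref{far}) at time $u+\ell$ and (\ref{near}) at time $u$, we conclude that
\begin{equation}\label{split}
\int_{(\mathcal B_i\cup\mathcal B_j)^c}\min(p_i^{u+\ell},p_j^{u+\ell})\,\mathbf 1\{p_i^u\ge2p_j^u\}\le e^{-\ell/8}+2^{1-\ell}.
\end{equation}

\textbf{Step 4.} We derive the contradiction. Put
$$
p_{\max}^u=\max_{0\le i\le k}p_i^u,\qquad\Sigma_u=\int p_{\max}^u,
$$
so that $1\le\Sigma_u\le k+1$. Let $\ell\le u\le N-\ell$. Let $\mathcal G$ be the event that some index $j$ satisfies $\frac14p_{\max}^u\le p_j^u\le\frac12p_{\max}^u$.

Outside $\mathcal G$ there are two possibilities. The first is that every $p_i^u$ exceeds $\frac12p^u_{\max}$, and then $p^u_{\max}\le2\min(p_0^u,p_k^u)$. The second is that, of some two neighbors $p_i^u,p_{i+1}^u$, one exceeds $\frac12p^u_{\max}$ and the other is below $\frac14p^u_{\max}$. Then $p^u_{\max}\le25(\sqrt{p_i^u}-\sqrt{p_{i+1}^u})^2$. By (\ref{ends}) and (\ref{small1}),
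\begin{equation}\label{offG}
\int_{\mathcal G^c}p^u_{\max}=o(1).
\end{equation}

Let $\mathsf i(y)$ be the least index that maximizes $p_i^u(y)$. On $\mathcal G$, let $\mathsf j(y)$ be the least index $j$ as in the definition of $\mathcal G$. The event $\mathcal G$ and both indices depend only on the path up to time $u$. Hence
\begin{align*}
\Sigma_{u+\ell}&\ge\int p_{\mathsf i}^{u+\ell}+\int_{\mathcal G}p_{\mathsf j}^{u+\ell}-\int_{\mathcal G}\min(p_{\mathsf i}^{u+\ell},p_{\mathsf j}^{u+\ell})\\
&=\Sigma_u+\int_{\mathcal G}p_{\mathsf j}^{u}-\int_{\mathcal G}\min(p_{\mathsf i}^{u+\ell},p_{\mathsf j}^{u+\ell}).
\end{align*}
By (\ref{offG}), the middle term is at least $\frac14\Sigma_u-o(1)$. By (\ref{small2}) and (\ref{split}), the last integral is at most
$$
\sum_iQ_i(\mathcal B_i)+(k+1)^2(e^{-\ell/8}+2^{1-\ell})=o(1).
$$
These estimates are uniform in $u$, so $\Sigma_{u+\ell}\ge\frac65\Sigma_u$ for small $\sigma$. Iterating over $u=\ell,2\ell,\dots,(\ell-1)\ell$ gives $(6/5)^{\ell-1}\le\Sigma_N\le k+1$. This is false for small $\sigma$, and the converse is proved. \qed

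\subsection{Proof of the Achievability Part}
As in \cite{MW}, we run a noiseless-feedback scheme on quantized outputs. Here, however, the quantizer is at the transmitter, and the receiver has to guess what it produced. We use a known dithered quantizer whose error is exactly Gaussian \cite{Wilson,AT}.

Fix $\tau>0$. The terminals share independent random grids $\Lambda_j=\Delta_j(\mathbb Z+U_j)$, $j\ge1$. Here $U_j$ is uniform on $[0,1]$ and, independently, $\Delta_j/(2\tau)$ has the chi distribution with three degrees of freedom. Direct integration shows that $\Delta_j(U_j-\frac12)$ has the law $\mathcal N(0,\tau^2)$ and that $\E[1/\Delta_j]=1/(\tau\sqrt{2\pi})$.

At time $j$, the encoder applies a fixed linear functional to its observations on $(j-1,j]$. It obtains $\xi_j+\sigma'V'_j$, where $\xi_j$ is a function of $Y$, $\sigma'$ is a constant, and the $V'_j$ are independent standard Gaussian functionals of $V$. It rounds this number to the nearest point $\widetilde\xi_j$ of $\Lambda_j$. The grid $\Lambda_j$ is not used before this moment.

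\begin{lem}\label{quant}
The rounding errors $q_j=\widetilde\xi_j-\xi_j-\sigma'V'_j$ are independent $\mathcal N(0,\tau^2)$ variables, independent of $(M,Z,V)$ and of any shared randomness other than the grids.

Suppose that a message of rate $R$ can be decoded reliably from $\widetilde\xi_1,\dots,\widetilde\xi_n$ and the shared randomness. Then there are reliable randomized codes, with the same expected power, at every positive rate below $R-K\sigma'/\tau$.
\end{lem}
\begin{proof}
Let $A_j\in[-\frac12,\frac12)$ be defined by $\xi_j-\Delta_jA_j\in\Lambda_j$. Condition on $(M,Z,V)$, the other shared randomness, the earlier grids and $\Delta_j$. Then $\xi_j$ is fixed, and each of $A_j$ and $q_j/\Delta_j$ is uniform on $[-\frac12,\frac12)$. This proves the first claim. It also shows that the triples $(\Delta_j,A_j,V_j')$ are independent and identically distributed.

The receiver knows $\xi_j$, $\Delta_j$ and $A_j$. To find $\widetilde\xi_j$, it needs only the integer $O_j$ nearest to $A_j+\sigma'V_j'/\Delta_j$. This integer is determined by the events $\{A_j+\sigma'V'_j/\Delta_j>i+\frac12\}$, $i\in\mathbb Z$. Let $h_b$ be the binary entropy function and $\Phi$ the standard Gaussian distribution function. By subadditivity, the conditional entropy $\mathcal H$ of $O_j$ given $(\Delta_j,A_j)$ satisfies
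$$
\mathcal H\le\E\sum_{i\in\mathbb Z}h_b\Big(\Phi\Big(\frac{A_j-i-\frac12}{\sigma'/\Delta_j}\Big)\Big)=\E\Big[\frac{\sigma'}{\Delta_j}\Big]\int_{-\infty}^\infty h_b(\Phi(x))\,dx\le\frac{K\sigma'}{\tau}.
$$

Fix $\epsilon>0$. The receiver lists all sequences $(o_1,\dots,o_n)$ with $\prod_j\mathbb P(O_j=o_j|\Delta_j,A_j)\ge e^{-n(\mathcal H+\epsilon)}$. There are at most $e^{n(\mathcal H+\epsilon)}$ of them. By the law of large numbers, the true sequence is among them with probability tending to one. Decoding each sequence gives a list of at most $e^{n(\mathcal H+\epsilon)}$ messages, which contains $M$ with probability tending to one.

Now map each of $\lceil e^{n(R-\mathcal H-2\epsilon)}\rceil$ new messages to an independent uniform old message, using further shared randomness. The expected power is unchanged. The list is independent of the images of the new messages that were not sent, so it contains one of these images with probability at most $e^{-n\epsilon}$. Hence the new message can be decoded reliably.
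\end{proof}

We take $\tau=\sigma^{1/3}$ in both cases below.

\begin{proof}[Case (D)]
Let $\xi_j=Y(j)$, $\sigma'=\sigma$ and $x=(\sigma^2+\tau^2)/\min S$. Let $Z''$ be a shared stationary Gaussian process with spectral density $xS-\sigma^2-\tau^2\ge0$. By Lemma \ref{quant},
$$
\widetilde\xi+Z''=X+(Z+\sigma V+q+Z'')
$$
is the output of a Gaussian channel with noise spectrum $(1+x)S$. The encoder knows this output exactly. By scaling, the feedback capacity of this channel at power $(1+x)P$ is $C_{fb}(P)$. Lemmas \ref{quant} and \ref{pad} now give
$$
C_\sigma\ge\frac{C_{fb}-K\sigma/\tau}{1+x}\ge C_{fb}-K\sigma^{2/3}.\qedhere
$$
\end{proof}

\begin{proof}[Case (C)]
Put $a=C_{fb}$. By \cite[Theorem 5.1]{SHS}, $a$ is the positive root of $P=2aH(a)^2$. Define
$$
H_\sigma(s)=\frac{s+\beta+\sigma}{s+\kappa},\qquad B(s)=-\frac{2aH_\sigma(a)}{(s+a)H_\sigma(s)} .
$$
The shift by $\sigma$ makes $B$ stable even when $\beta=0$. Also $B$ is strictly causal and $B(a)=-1$. Since $|H|\le|H_\sigma|$ and $|B(i\omega)|^2\le K/(\omega^2+\sigma^2)$,
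\begin{equation}\label{powerC}
\int|B|^2(S+\sigma^2)\le2aH_\sigma(a)^2+K\sigma\le P+K\sigma .
\end{equation}

Let $\xi_j=\int_{j-1}^je^{a(j-t)}Y(t)\,dt$, for which $\sigma'\le K\sigma$. Map the messages to equally spaced points $\theta\in[0,1]$, and put $q_0=-\theta$. By subtracting its own input from the feedback, the encoder learns $\widehat Z=(Z+\sigma V)\mathbf 1_{t>0}$ causally. It sends
$$
X=U+B\widehat Z,\qquad U(t)=-\frac{a\,q_{j-1}}{1-e^{-a}}\quad\text{for }j-1<t\le j .
$$
The errors $q_j$, $j\ge1$, are centered and independent of $\widehat Z$. By (\ref{powerC}), the expected power is at most $P+K(\sigma+\tau^2)+o(1)$ as $n\to\infty$.

We have $Y+\sigma V=U+(1+B)\widehat Z$ and $\int_{j-1}^je^{-at}U(t)\,dt=-e^{-a(j-1)}q_{j-1}$. The rounding errors therefore telescope:
$$
\sum_{j=1}^ne^{-aj}\widetilde\xi_j=\int_0^ne^{-at}(Y+\sigma V)(t)\,dt+\sum_{j=1}^ne^{-aj}q_j=\theta+e^{-an}\big(q_n+(B_1\widehat Z)(n)\big),
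$$
where $B_1(s)=(1+B(s))/(s-a)$. The filter $B_1$ is stable and strictly causal, so $q_n+(B_1\widehat Z)(n)$ has variance bounded in $n$. By Chebyshev's inequality, $\theta$ can be decoded from the $\widetilde\xi_j$ at every rate below $a$. Lemmas \ref{quant} and \ref{pad} give
$$
C_\sigma\ge a-K(\sigma+\tau^2+\sigma/\tau)\ge C_{fb}-K\sigma^{2/3}.\qedhere
$$
\end{proof}

\section{Effect of Feedback Noise}\label{effect}
With noiseless feedback, nothing is lost by using the feedback linearly \cite{CP,SHS}. We now show that this fails for small $\sigma>0$. In case (D) it becomes true again, to first order, for large $\sigma$.

\subsection{Affine Codes}\label{secaffine}
Call a code \emph{affine} if, for each message, the input is a fixed signal plus a strictly causal linear transform of the feedback with a square integrable kernel. Both the signal and the kernel may depend on the message. This class contains the Cover--Pombra schemes and all concatenations of an outer code with linear inner schemes. Let $C_\sigma^{\rm aff}$ be the supremum of the rates that affine codes achieve.

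\begin{thm}\label{affine}
In cases (D) and (C), for all sufficiently small $\sigma>0$,
$$
C_{fb}-C_\sigma^{\rm aff}\ge\frac{c}{\log(1/\sigma)} .
$$
In particular, $C^{\rm aff}_\sigma<C_\sigma$ for all sufficiently small $\sigma>0$.
\end{thm}
\begin{proof}
Choose $\alpha>0$ so small that all zeros of $\Theta$ lie in $|z|<e^{-\alpha}$ in (D), or in ${\rm Re}\,s>\alpha$ in (C). Let $\wn{x}$ be the $L^2$ norm of $e^{-\alpha t}x(t)$ on $(0,\infty)$, and put $\Psi=DG\Theta$.

On the boundary of the region just described, $|\Psi|$ is bounded below. So $\wn{\Psi d}\ge c\wn d$ whenever $\wn d<\infty$. At a zero of $\Theta$, the transform of $\Psi d-D\phi$ has a nonzero value that does not depend on $d$. Evaluation at that point is bounded in the weighted norm, so $\wn{\Psi d-D\phi}\ge c$. Together these give a constant $c_1>0$ with
\begin{equation}\label{coker}
\wn{\Psi d-D\phi}\ge c_1(1+\wn d).
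\end{equation}

Let $N=\lceil(2/\alpha)\log(1/\sigma)\rceil$ and $\varepsilon>C_{fb}-C_\sigma^{\rm aff}$. Apply Corollary \ref{window} to affine codes, shift $J$ to $(0,N]$, and condition on $\Pi=\pi$. Solving the linear Volterra feedback equation gives $X=B(HW+\sigma V)$ on $J$, up to a deterministic signal. Here $B$ is a strictly causal operator with a square integrable kernel, and all operators start from rest on $J$. Put $\Gamma=(1+B)H$ and $\mathcal R=D\Gamma-\Psi$. Again up to deterministic signals,
$$
Y=\Gamma W+\sigma BV,\qquad r=\mathcal RW+\sigma DBV .
$$
Thus $\E[\|r\|_N^2\,|\,\pi]\ge\|\mathcal R\|_{HS}^2$, where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

Let $d=\Gamma^{-1}\phi$ on $J$ and $d=0$ elsewhere. Conditioning further on the part of $V_J$ orthogonal to $\phi$, and using $\Gamma^{-1}B=H^{-1}-\Gamma^{-1}$, we get
\begin{equation}\label{leak}
I(V_J;Y_J|\Pi=\pi)\ge\tfrac12\log\big(1+\sigma^2\|H^{-1}\phi-d\|_N^2\big).
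\end{equation}
On $J$ we have $\Psi d-D\phi=-\mathcal Rd$. Since $\mathcal R$ is causal, the weight does not increase its Hilbert--Schmidt norm. Hence (\ref{coker}) gives
$$
c_1(1+\wn d)\le\|\mathcal R\|_{HS}\wn d+Ke^{-\alpha N}(\|d\|_N+1).
$$
If $\|\mathcal R\|_{HS}\le c_1$, it follows that $\|d\|_N+1\ge c\sigma^{-2}$. As $\|H^{-1}\phi\|_N\le K\sqrt N$, the right side of (\ref{leak}) then exceeds $1$ for small $\sigma$. So for each $\pi$, either the conditional mean of $\|r\|_N^2$ is at least $c_1^2$ or the conditional information is at least $1$. Averaging over $\pi$ in (\ref{win}) gives $N\varepsilon\ge\min(1,c_1^2/2)$. This proves the first claim, and the second follows from Theorem \ref{main}.
\end{proof}

\subsection{Very Noisy Feedback}
Consider case (D), with the original stationary noise. Let $\nu$ be the water level, and put
$$
T=\max(S,\nu),\qquad S_\nu=\min(S,\nu).
$$
Thus $\int(T-S)=P$ and $C_{nfb}=\frac12\int\log(T/S)$. Write $S_\nu=|A|^2$ with $A$ outer and $A(0)>0$. Let $[f]_+$ be the part of the Fourier series of $f$ that contains the strictly positive powers of $z$.

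\begin{thm}\label{weak}
In case (D),
$$
\lim_{\sigma\to\infty}\sigma^2(C_\sigma-C_{nfb})=\gamma,\qquad\text{where }\gamma=\frac1{2\nu^2}\int\big|[\overline AS_\nu]_+\big|^2>0 .
$$
The same limit holds for $C_\sigma^{\rm aff}$.
\end{thm}

\begin{example}
{\rm If $Z(t)=W(t)+\alpha W(t-1)$ with $0<|\alpha|<1$ and $P\ge2|\alpha|$, then $A=1+\alpha z$ and $\gamma=\alpha^2/\big(2(P+1+\alpha^2)^2\big)$.}
\end{example}

\begin{proof}[Proof of Theorem \ref{weak}]
Put $\rho=S/T=S_\nu/\nu$ and $L=1/\nu-1/T\ge0$, so that $1/S+L=1/S_\nu$. Completing the square shows that
\begin{equation}\label{gamma}
\gamma=\max_b\int\Big(\rho\,{\rm Re}\,b-\frac{|b|^2}{2S_\nu}\Big),
\end{equation}
where $b=\sum_{j\ge1}b_jz^j$ has real square summable coefficients. The maximizer is $b_*=A[\overline A\rho]_+$. Moreover $\gamma=\frac12\int|b_*|^2/S_\nu$, and $\rho-b_*/S_\nu$ is anticausal. Since $\rho$ is real and nonconstant, it is not anticausal, so $b_*\ne0$ and $\gamma>0$. Since $\log S_\nu$ is Lipschitz, $A$ and $b_*$ have absolutely convergent Fourier series.

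\textbf{Step 1.} We prove achievability. For a polynomial $b$ as in (\ref{gamma}), send $X=U+\sigma^{-2}b(Z+\sigma V)$, where $U$ is an ordinary codeword. The second term uses power $xP$, where $x$ is defined by this equality and satisfies $xP=\sigma^{-2}\int|b|^2+O(\sigma^{-4})$. After finitely many symbols, $U$ sees stationary Gaussian noise, independent of the message, with spectrum
$$
S'=S+\sigma^{-2}(2S\,{\rm Re}\,b+|b|^2)+O(\sigma^{-4}).
$$
Gaussian codebooks with spectrum $(1-x)(T-S)$ achieve all rates below
\begin{equation}\label{expand}
\frac12\int\log\Big(1+\frac{(1-x)(T-S)}{S'}\Big)=C_{nfb}+\frac1{\sigma^2}\int\Big(\rho\,{\rm Re}\,b-\frac{|b|^2}{2S_\nu}\Big)+O(\sigma^{-4}).
\end{equation}
In this expansion we used $\int{\rm Re}\,b=0$ and $\int(T-S)/T=P/\nu$. Letting $b\to b_*$ gives $\liminf\sigma^2(C^{\rm aff}_\sigma-C_{nfb})\ge\gamma$.

\textbf{Step 2.} We reduce the converse to a bound on the correlation of $X$ with $V$. For a continuous function $f$ of frequency with real Fourier coefficients, let $f_n$ be its $n\times n$ Toeplitz matrix. We use three standard facts \cite{GS}: $\|f_n\|\le\|f\|_\infty$; $\|f_nf'_n-(ff')_n\|_{HS}=o(\sqrt n)$ for two such functions $f,f'$; and $\frac1n\log\det f_n\to\int\log f$ when $f>0$.

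Let $Q$ be the centered Gaussian law on $\mathbb R^n$ with inverse covariance $(1/T)_n$. For a code of length $n$, let $n\mathcal I=I(V;Y|M)$, and let $n\mathcal K$ be the relative entropy of the law of $Y$ with respect to $Q$. The differential entropy $h(Y|M,V)$ equals $h(Z)$, and $P/\nu+\int\rho=1$. Therefore
\begin{align*}
I(M;Y)+n\mathcal I+n\mathcal K&=nC_{nfb}+\tfrac12\E\langle Y,(1/T)_nY\rangle-\tfrac n2+o(n)\\
&\le nC_{nfb}+\E\langle X,(1/T)_nZ\rangle-\tfrac12\E\langle X,L_nX\rangle+o(n).
\end{align*}
The vector $Z-S_nV/\sigma$ is independent of $(M,Z+\sigma V)$, and hence of $X$. So
$$
\E\langle X,(1/T)_nZ\rangle=\sigma^{-1}\E\langle X,\rho_nV\rangle+o(n).
$$
Since $X(t)$ is independent of $V_{[t,n]}$, we may replace $\rho$ here by $b_*/S_\nu=b_*/S+Lb_*$. As $L_n$ is positive semidefinite,
$$
\frac1\sigma\E\langle X,(Lb_*)_nV\rangle-\frac12\E\langle X,L_nX\rangle\le\frac n{2\sigma^2}\int L|b_*|^2+o(n).
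$$
For each $\sigma$, choose a code with $I(M;Y)\ge n(C_\sigma-\sigma^{-3})$. Take its length $n\ge\sigma$ so large that the $o(n)$ terms are below $n\sigma^{-3}$. Then
\begin{equation}\label{reduced}
C_\sigma-C_{nfb}+\mathcal I+\mathcal K\le\frac1{n\sigma}\E\langle X,(b_*/S)_nV\rangle+\frac1{2\sigma^2}\int L|b_*|^2+O(\sigma^{-3}).
\end{equation}

Let $\mathcal F_t$ be generated by $(M,Y_{(0,t)},V_{(0,t)})$, and put $\widehat V(t)=\E[V(t)|M,Y,V_{(0,t)}]$. The relative entropy of a law from $\mathcal N(0,1)$ is at least half its squared mean. The chain rule thus gives $\E\|\widehat V\|_n^2\le2n\mathcal I$. Let $a$ be any square integrable signal with $a(t)$ measurable with respect to $\mathcal F_t$. Since $V$ is independent of $Z$ and $V(t)$ is independent of $\mathcal F_t$,
\begin{equation}\label{corr}
|\E\langle X,f_nV\rangle|=|\E\langle f_n^{\top}Y-a,\widehat V\rangle|\le\sqrt{2n\mathcal I}\,\big(\E\|f_n^\top Y-a\|_n^2\big)^{1/2}.
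\end{equation}
With $a=0$ the right side is at most $Kn\|f\|_\infty\sqrt{\mathcal I}$. Inserting this into (\ref{reduced}) shows that $\mathcal I+\mathcal K=O(\sigma^{-2})$.

\textbf{Step 3.} We show that the input is almost determined in advance: for each fixed $j\ge1$,
\begin{equation}\label{predict}
\frac1n\sum_{t=1}^{n-j}\E\,{\rm Var}\big(X(t+j)\,|\,\mathcal F_t\big)\to0\qquad\text{as }\sigma\to\infty .
\end{equation}
Let $t$ be uniform on $\{1,\dots,n-j\}$ and independent of everything else, and let $J=[t,t+j]$. Given $\mathcal F_t$, the vector $X_J$ is a function of $Z_J+\sigma V_J$. Hence $I(X_J;Z_J|\mathcal F_t)\le K(j+1)/\sigma^2$. Also $h(Y_J|V_J,\mathcal F_t)=h(Z_J|\mathcal F_t)$, which gives
$$
I(X_J;Y_J|\mathcal F_t)=I(V_J;Y_J|\mathcal F_t)+I(X_J;Z_J|\mathcal F_t).
$$
As in Corollary \ref{window}, the terms $I(V_J;Y_J|\mathcal F_t)$ sum over $t$ to at most $(j+1)n\mathcal I$. So all three informations tend to zero on average.

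Let $\chi_X,\chi_Y,\chi_Z$ be the characteristic functions of $X(t+j)$, $Y(t+j)$, $Z(t+j)$ given $\mathcal F_t$, at a fixed argument. By Pinsker's inequality, $\chi_Y-\chi_X\chi_Z$ and $\chi_Z-\overline{\chi_X}\chi_Y$ tend to zero in mean. The conditional law of $Z(t+j)$ is Gaussian with bounded variance, so $|\chi_Z|$ is bounded below. It follows that $\E|\chi_X|^2\to1$. Thus the difference of two conditionally independent copies of $X(t+j)$ tends to zero in probability.

For (\ref{predict}), it remains to show that $X(t+j)^2$ is uniformly integrable along any sequence $\sigma\to\infty$. Talagrand's Gaussian transportation inequality \cite{Tal} couples $Y$ with a vector $Y^\circ$ of law $Q$ so that $\E\|Y-Y^\circ\|_n^2\le2n\mathcal K\max T$. Now $X=Y^\circ-Z+(Y-Y^\circ)$. The coordinates of $Y^\circ$ and of $Z$ are centered Gaussian with bounded variances, and $(Y-Y^\circ)(t+j)\to0$ in mean square. This proves (\ref{predict}).

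\textbf{Step 4.} We finish the converse. For a trigonometric polynomial $f$, take $a(t)=\E[(f_n^\top X)(t)|\mathcal F_t]$ in (\ref{corr}). By (\ref{predict}), $\frac1n\E\|f_n^\top X-a\|_n^2\to0$, and so $\frac1n\E\|f_n^\top Y-a\|_n^2\to\int|f|^2S$. Approximate $b_*/S$ uniformly by such $f$, and bound the remainder by (\ref{corr}) with $a=0$. This gives
$$
\frac1{n\sigma}\E\langle X,(b_*/S)_nV\rangle\le\frac{\sqrt{2\mathcal I}}{\sigma}\Big(\int\frac{|b_*|^2}S+o(1)\Big)^{1/2}\le\mathcal I+\frac1{2\sigma^2}\Big(\int\frac{|b_*|^2}S+o(1)\Big).
$$
By (\ref{reduced}), $\sigma^2(C_\sigma-C_{nfb})\le\frac12\int|b_*|^2/S_\nu+o(1)=\gamma+o(1)$.
\end{proof}

\begin{co}\label{conj}
In case (D), $C_{nfb}<C_\sigma<C_{fb}$ for every $\sigma>0$. Moreover, $C_\sigma<\overline C_\sigma$ for all sufficiently small $\sigma>0$ and for all sufficiently large $\sigma$.
\end{co}
\begin{proof}
The first claim follows from Theorems \ref{main} and \ref{weak} and monotonicity in $\sigma$.

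Put $x=\sigma^2/\min S$, so that $S+\sigma^2\le(1+x)S$. Comparing (\ref{LE}) with Kim's formula $C_{fb}=\overline C_0$ \cite[Theorem 3.2]{Kim}, and using Lemma \ref{pad}, we get
$$
\overline C_\sigma(P)\ge C_{fb}\big(P/(1+x)\big)\ge C_{fb}(P)/(1+x)\ge C_{fb}(P)-K\sigma^2 .
$$
By Theorem \ref{main}, this exceeds $C_\sigma$ for small $\sigma$.

For large $\sigma$, take $B=b/\sigma^2$ in (\ref{LE}), and spend the remaining power on a multiple $S_U$ of $T-S$. Expanding as in (\ref{expand}) and letting $b\to b_*$ gives
$$
\liminf_{\sigma\to\infty}\sigma^2(\overline C_\sigma-C_{nfb})\ge\int\Big(\rho\,{\rm Re}\,b_*-\frac{|b_*|^2}{2\nu}\Big).
$$
This exceeds $\gamma$, because $S_\nu<\nu$ on a set of positive measure and the nonzero Hardy function $b_*$ vanishes only on a null set.
\end{proof}

\section{Concluding Remarks}
For the channels considered here, small feedback noise costs the cube root of its variance, up to logarithmic factors, and this rate of decay requires nonlinear use of the feedback. Several questions are left open.
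\begin{itemize}
\item We have not found $C_\sigma$ for a fixed $\sigma>0$. Theorem \ref{affine} shows that an optimization over linear feedback schemes cannot give it in general.
\item The two sides of Theorem \ref{main} differ by a power of $\log(1/\sigma)$. We expect the true order to be $\sigma^{2/3}$, but we have not proved this.
\item Theorem \ref{weak} is proved only in discrete time. In continuous time, the converse of Theorem \ref{main} uses the fact that $D$ does not vanish at infinite frequency. We do not know whether the exponent is the same for all continuous-time spectra of higher order.
\end{itemize}

\appendix
\section{Proof of Lemma \ref{structure}}\label{app}
\begin{proof}[Case (D)]
Kim's formula \cite[Theorem 3.2]{Kim} states that $C_{fb}$ is given by (\ref{LE}) with $\sigma=0$. Put $F=BH$ and $T=S_U+|H+F|^2$. Since $\int\log S=0$, the formula reads
$$
2C_{fb}(P)=\sup\Big\{\int\log T\ :\ T\ge|H+F|^2,\ \mathcal P(T,F)\le P\Big\},
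$$
where $\mathcal P(T,F)=\int(T-2\,{\rm Re}(F\overline H)-S)$. Here $F$ ranges over the functions in the Hardy space $\mathbb H^2$ with real coefficients and $F(0)=0$. The feasible set is convex and the objective is concave.

The supremum is attained. Indeed, $\int|F|^2\le P$ on the feasible set, so by Mazur's lemma there is a maximizing sequence $(T_n,F_n)$ in which $F_n$ converges in $\mathbb H^2$. By water-filling we may take $T_n=\max(\nu_n,|H+F_n|^2)$ with bounded $\nu_n\ge0$. A subsequence of $T_n$ then converges in $L^1$. Fatou's lemma, applied to $T_n-\log T_n\ge0$, shows that the limit $(T,F)$ is optimal.

The function $2C_{fb}$ is concave, nondecreasing and unbounded, so it has a supergradient $\mu>0$ at $P$. Hence $\mathcal P(T,F)=P$, and $(T,F)$ maximizes $\int\log T-\mu\mathcal P$ subject only to $T\ge|H+F|^2$. With $\Gamma=H+F$, this forces $T=\max(1/\mu,|\Gamma|^2)$. Put $L=\mu-1/T$. The function $x\mapsto\max_{y\ge x}(\log y-\mu y)$ has a bounded continuous derivative, which equals $-L$ at $x=|\Gamma|^2$. Perturbing $F$ by real multiples of $z^j$, $j\ge1$, therefore shows that
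\begin{equation}\label{KKT}
L\Gamma-\mu H\quad\text{is anticausal.}
\end{equation}

Write $H=H_1/H_2$, where $H_1,H_2$ are polynomials of degree at most $q$ with no zeros in $\overline\Omega$. By (\ref{KKT}), $H_2L\Gamma$ contains no power of $z$ above $q$. So $\Upsilon=z^q\,\overline{H_2L\Gamma}$ belongs to $\mathbb H^2$, and
$$
\Upsilon H_2\Gamma=z^q|H_2|^2L|\Gamma|^2\in\mathbb H^1 .
$$
The real function $|H_2|^2L|\Gamma|^2=|H_2|^2(\mu T-1)$ thus contains no power below $-q$, and so it is a trigonometric polynomial. It is not zero, since otherwise (\ref{KKT}) would make $H$ constant. Consequently $T$ is rational and $L>0$ almost everywhere. It follows that $T=|\Gamma|^2\ge1/\mu$ and $\int|F|^2=P$.

Let $G$ and $D$ be the outer rational spectral factors of $T$ and $L$. Then (2) holds, and $G$ and $G^{-1}$ are stable. The inner function $\Theta=\Gamma/G$ divides the inner factor of the nonzero polynomial $\Upsilon H_2\Gamma$, so it is a finite Blaschke product. Since $\Theta_0G_0=\Gamma(0)=1$, we have $C_{fb}=\log|G_0|=-\log|\Theta_0|$. This is positive, so $\Theta$ is nonconstant, which proves (1). Part (4) follows from $\int|\Theta-\Theta_0|^2=1-\Theta_0^2$. Finally,
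$$
\Theta/\overline G-\mu F=\Gamma/T-\mu F=\mu H-L\Gamma,
$$
and $\Theta_0/\overline G$ is anticausal. So (3) follows from (\ref{KKT}).
\end{proof}

\begin{proof}[Case (C)]
Let $a=C_{fb}$ and $h=H(a)\in(0,1)$, so that $P=2ah^2$ by \cite[Theorem 5.1]{SHS}. Put $\beta'=2h\kappa-\beta$ and
$$
F(s)=-\frac{2ah}{s+a},\qquad\Theta(s)=\frac{s-a}{s+a},\qquad G(s)=\frac{s+\beta'}{s+\kappa},\qquad\mu=\frac1{hG(a)} .
$$
With $x=a/(a+\kappa)\in(0,1)$, we have $h=x+(1-x)\beta/\kappa$, and hence
$$
G(a)=h+2x(1-h),\qquad\frac{\beta'}\kappa=h+\frac{x(1-h)}{1-x}.
$$
So $\beta'>0$ and $1/\mu<(h+x(1-h))^2\le\min(1,\beta'^2/\kappa^2)$. Therefore (2) holds with
$$
D(s)=\frac{s\sqrt{\mu-1}+\sqrt{\mu\beta'^2-\kappa^2}}{s+\beta'} .
$$
The monic quadratic $(s+\beta)(s+a)-2ah(s+\kappa)$ vanishes at $a$ and has constant term $-a\beta'$. Thus $H+F=\Theta G$, and with $\int|F|^2=2ah^2$ this proves (1). Next,
$$
\frac{\Theta(s)-1}{G(-s)}-\mu F(s)=-\frac{2a}{s+a}\Big(\frac1{G(-s)}-\frac1{G(a)}\Big)
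$$
vanishes at infinity and has no pole other than $s=\beta'>0$, which proves (3). Part (4) follows from $\Theta_0=1$ and $\int|\Theta-1|^2=2a$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} E. Agustsson and L. Theis, ``Universally quantized neural compression,'' arXiv:2006.09952, 2020.
\bibitem{BS} A. Ben-Yishai and O. Shayevitz, ``Interactive schemes for the AWGN channel with noisy feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{CL} Z. Chance and D. J. Love, ``Concatenated coding for the AWGN channel with noisy feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{CP} T. M. Cover and S. Pombra, ``Gaussian feedback capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, pp. 37--43, 1989.
\bibitem{Elia} N. Elia, ``When Bode meets Shannon: control-oriented feedback communication schemes,'' \emph{IEEE Trans. Autom. Control}, vol. 49, 2004.
\bibitem{FS} D. Fay and O. Sabag, ``Feedback capacity of stationary Gaussian channels: an optimal Schalkwijk--Kailath scheme,'' arXiv:2609.12069, 2026.
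\bibitem{GS} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz Forms and Their Applications}. University of California Press, 1958.
\bibitem{Kim} Y.-H. Kim, ``Feedback capacity of stationary Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, pp. 57--85, 2010.
\bibitem{KLW} Y.-H. Kim, A. Lapidoth and T. Weissman, ``The Gaussian channel with noisy feedback,'' in \emph{Proc. IEEE ISIT}, pp. 1416--1420, 2007.
\bibitem{KO} G. Kindler and R. O'Donnell, ``Gaussian noise sensitivity and Fourier tails,'' in \emph{Proc. IEEE Conf. Computational Complexity}, 2012.
\bibitem{LE1} C. Li and N. Elia, ``Bounds on the achievable rate of noisy feedback Gaussian channels under linear feedback coding scheme,'' in \emph{Proc. IEEE ISIT}, pp. 71--75, 2011.
\bibitem{LE2} C. Li and N. Elia, ``Upper bound on the capacity of Gaussian channels with noisy feedback,'' arXiv:1201.1588, 2012.
\bibitem{LS} R. S. Liptser and A. N. Shiryaev, \emph{Statistics of Random Processes I}, 2nd ed. Springer, 2001.
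\bibitem{MW} N. C. Martins and T. Weissman, ``Coding for additive white noise channels with feedback corrupted by quantization or bounded noise,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, pp. 4274--4282, 2008.
\bibitem{SKH} O. Sabag, V. Kostina and B. Hassibi, ``Feedback capacity of MIMO Gaussian channels,'' arXiv:2106.01994, 2021.
\bibitem{Sht} Yu. M. Shtarkov, ``Universal sequential coding of single messages,'' \emph{Probl. Inf. Transm.}, vol. 23, 1987.
\bibitem{SHS} J. Su, G. Han and S. Shamai (Shitz), ``Feedback capacity of the continuous-time ARMA(1,1) Gaussian channel,'' arXiv:2302.13073, 2023.
\bibitem{SXH} J. Su, Y. Xu and G. Han, ``Variational characterization of Gaussian feedback capacity: approximation and attainment,'' arXiv:2609.15977, 2026.
\bibitem{Tal} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol. 6, pp. 587--600, 1996.
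\bibitem{Wilson} D. B. Wilson, ``Layered multishift coupling for use in perfect sampling algorithms (with a primer on CFTP),'' \emph{Fields Inst. Commun.}, vol. 26, 2000.
\end{thebibliography}

\end{document}
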